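\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
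\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Symp}{Sp}

\begin{document}

\title[Simple modules in blocks of given rank]{On the number of simple modules in blocks of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an $\ell$-block of a finite group and let $r\geq1$ be the largest rank of an elementary abelian subgroup of its defect groups. We prove that $B$ has at most $\ell^{cr}$ irreducible Brauer characters, where $c$ is an absolute constant. Using the recent proof of the blockwise Alperin weight conjecture, we then determine the exact maximum for all sufficiently large $\ell$ and all $r$: it is $(\ell-1)(\ell+1)^{r-1}$. The proofs rest on a symplectic representation of dimension at most $2r$ attached to the automorphisms of an $\ell$-group of rank $r$.
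\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $G$ be a finite group, let $\ell$ be a prime and let $B$ be an $\ell$-block of $G$ with defect group $D$. The goal of this article is to find out how large the number $l(B)$ of irreducible Brauer characters in $B$ can be when only the rank of $D$ is known. The bound $l(B)\leq|D|^2$ of Brauer and Feit \cite{BF} depends on the order of $D$, whereas $l(B)\leq\ell-1$ for every cyclic $D$. Malle and Robinson predicted that the order is irrelevant in general.

\begin{conjecture}[Malle--Robinson, {\cite[Conjecture 1]{MR}}]
If $s(D)$ is the largest rank of an elementary abelian section of $D$, then
\[ l(B)\leq \ell^{s(D)}. \]
\end{conjecture}

They proved this for $\ell$-solvable groups and for many blocks of quasi-simple groups. Hollenbach \cite{Hol} used generalized $e$-Harish-Chandra theory to add the quasi-isolated blocks of the exceptional groups of Lie type at good primes. For the non-unipotent ones, his verification only needs the rank of an abelian \emph{subgroup} of $D$.

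This raises the question of whether $l(B)$ is governed by the \textbf{rank} $r(D)$, the largest rank of an elementary abelian subgroup of $D$. The rank is intrinsic to the block algebra, being the maximal complexity of its modules, while it is asked in \cite{MR} whether $s(D)$ is a Morita invariant. The rank can also be much smaller: by examples of Ol'shanskii \cite{Ols}, $s(D)$ can grow quadratically in $r(D)$. So the conjecture would only give a bound of the form $\ell^{\,c\,r(D)^2}$. Malle and Robinson point out in \cite[Section 3]{MR} that $s(D)$ cannot simply be replaced by $r(D)$, as $\SL_2(3)$ shows for $\ell=2$. Our first result says that it can be replaced by a constant multiple of $r(D)$, for all finite groups and all primes.

\begin{restatable}{thm}{ThmA}\label{thm:A}
There is an absolute constant $c$ such that $l(B)\leq\ell^{\,c\,r(D)}$ for every prime $\ell$ and every $\ell$-block $B$ of a finite group with defect group $D$.
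\end{restatable}

For large primes we solve the extremal problem exactly.

\begin{restatable}{thm}{ThmB}\label{thm:B}
There is an absolute constant $\ell_0$ with the following property. If $\ell\geq\ell_0$ and $B$ is an $\ell$-block of a finite group whose defect groups have rank $r\geq1$, then
\[ l(B)\leq(\ell-1)(\ell+1)^{r-1}. \]
For every odd prime $\ell$ and every $r\geq1$ there is a block for which equality holds.
\end{restatable}

\begin{restatable}{cor}{CorC}\label{cor:C}
There is an absolute constant $c$ such that $l(B)\leq(\ell+c)^{r(D)}$ for every prime $\ell$ and every $\ell$-block $B$ of a finite group with defect group $D$.
\end{restatable}

Note that $\ell_0$ does not depend on $r$. The inequality in Theorem \ref{thm:B} fails for $\ell\leq5$ (see Remark \ref{rem:small}), and we do not compute $\ell_0$ or $c$. Both theorems depend on the classification of the finite simple groups. Theorem \ref{thm:B} and Corollary \ref{cor:C} also use the blockwise Alperin weight conjecture, whose proof appears in the recent preprint \cite{AWC}. It enters only in Lemma \ref{lem:reduction}(c), and Theorem \ref{thm:A} is independent of it.

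\medskip
The reason why the rank suffices is the following result on $\ell$-groups. Its proof is elementary.

\begin{restatable}{thm}{ThmD}\label{thm:D}
Let $Q$ be a finite $\ell$-group of rank $r\geq1$. Then there are subgroups $K_0\unlhd K\unlhd\Aut(Q)$ and integers $1\leq a\leq r$ and $0\leq n\leq r$ such that $K_0$ is an $\ell$-group, $K/K_0$ embeds in $\Symp_{2n}(\ell)$ and $\Aut(Q)/K$ embeds in $\GL_a(\ell)$. If $\ell$ is odd, then $a+n\leq r$.
\end{restatable}

Section 2 provides tools for passing between a group and its normal subgroups. In Section 3 we prove Theorem \ref{thm:D} and show that, for large $\ell$, subgroups of $\Symp_{2n}(\ell)$ have at most $(\ell+1)^n$ irreducible Brauer characters. The quasi-simple groups are treated case by case in Section 4; this is where $e$-Harish-Chandra theory is used. The main results are deduced in Section 5.

\section{Blocks and normal subgroups}
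\noindent
Throughout, $\Bbbk$ is an algebraic closure of $\F_\ell$ and blocks are identified with their idempotents over $\Bbbk$. The letter $c$ stands for an absolute constant which may change from one occurrence to the next, and ``$\ell$ is \textbf{large}'' means that $\ell$ exceeds a suitable absolute constant. For a finite group $X$, the numbers $r(X)$ and $s(X)$ are those of a Sylow $\ell$-subgroup. We put $\beta(0)=1$ and $\beta(r)=(\ell-1)(\ell+1)^{r-1}$ for $r\geq1$. Then
\begin{equation}\label{eq:beta}
\beta(r)\beta(r')\leq\beta(r+r')\qquad\text{and}\qquad \ell^r-1\leq\beta(r).
\end{equation}

\subsection{Counting over a normal subgroup}
Let $k(X)$ be the number of conjugacy classes and $l(X)$ the number of $\ell$-regular classes of $X$. Let $k^*(X)$ and $l^*(X)$ be their maxima over all subgroups of $X$. These maxima do not increase on passing to a section.

Let $N\unlhd X$. It is well known that $k(X)\leq k(N)k(X/N)$. The irreducible Brauer characters of $X$ over $\varphi\in\IBr(N)$ correspond to the simple modules of a twisted group algebra of $X_\varphi/N$, so there are at most $l(X_\varphi/N)$ of them. Hence $k^*$ and $l^*$ are submultiplicative in extensions, $l^*(X)\leq|X|_{\ell'}$ if $X$ is solvable, and
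\begin{equation}\label{eq:cliff}
l(X)\leq l(N)\,l^*(X/N),\qquad l(B)\leq l(b)\,l^*(X/N)
\end{equation}
whenever the block $B$ of $X$ covers the block $b$ of $N$. For a finite group $H$ acting on a finite set $\Omega$ we put
\[ k(\Omega,H)=\sum_{\omega\in\Omega/H}k(H_\omega)=\frac1{|H|}\sum_{gh=hg}|\Omega^g\cap\Omega^h|. \]
If $\Omega\subseteq\IBr(N)$ is $X$-stable, then at most $k(\Omega,X/N)$ irreducible Brauer characters of $X$ lie over members of $\Omega$.

We recall the following bounds, in which $p(m)$ is the number of partitions of $m$.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item If $H\leq S_m$, then $k(H)\leq2^{m-1}$ \cite{LP}.
\item If $X\leq\GL_n(q)$ is completely reducible, then $k(X)\leq q^{10n}$ \cite{LP}.
\item If $H\leq S_m$ is primitive, then $k(H)\leq p(m)$ \cite{Mar}. If moreover $H$ does not contain $A_m$, then each non-trivial element of $H$ moves at least $2(\sqrt m-1)$ points \cite{LS}.
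\end{enumerate}
\end{thm}

The next proposition lets us pass through a permutation group without losing any factor. Estimating class numbers by fixed points is familiar from the imprimitive case of the $k(GV)$-problem (see \cite{Sch}). We write $\supp g$ for the set of points moved by a permutation $g$, and fix $\varepsilon=200^{-2}$.

\begin{prop}\label{prop:perm}
Let $I$ be a finite set and let $H\leq\Sym(I)$ act on a finite set $\Omega$. If $|\Omega^g|\leq\kappa\,\varepsilon^{|\supp g|}$ for all $g\in H$, then $k(\Omega,H)\leq\kappa$.
\end{prop}

\begin{proof}
Put $\delta=1/200$. Then $|\Omega^g\cap\Omega^h|\leq\kappa\,\delta^{|\supp g\,\cup\,\supp h|}$, so it suffices to show that
\[ \Phi(H):=\frac1{|H|}\sum_{gh=hg}\delta^{|\supp g\,\cup\,\supp h|}\leq1. \]
We use induction on $|I|$, and may assume $|I|\geq2$. Let $\gamma(Y)=|Y|k(Y)$ be the number of commuting pairs in a group $Y$. This function is monotone on subgroups and submultiplicative in extensions. For $R\subseteq I$ let $H_R$ be the group of elements of $H$ with support in $R$. Choose $R$ at random, including each point independently with probability $\delta$. Then $|H|\Phi(H)$ is the expected value $\mathbb E\,\gamma(H_R)$.

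If $J\subseteq I$ is $H$-stable and $H^{I\setminus J}\cong H/H_J$ is the group induced on $I\setminus J$, then
\begin{equation}\label{eq:gamma}
\gamma(H_R)\leq\gamma\big((H_J)_{R\cap J}\big)\,\gamma\big((H^{I\setminus J})_{R\setminus J}\big).
\end{equation}
The two factors are independent, so $\Phi(H)\leq\Phi(H_J)\Phi(H^{I\setminus J})$. This settles the intransitive case.

Let $H$ be transitive. Choose an $H$-stable partition of $I$ into $m\geq2$ parts, possibly singletons, on which $H$ induces a primitive group $\bar H=H/N$. For every union $J$ of parts we have
\[ \mathbb E\big(1_{J\subseteq R}\,\gamma(N_R)\big)\leq(2\delta)^{|J|}|N|. \]
For $J=\emptyset$ this holds because $N$ is intransitive. Otherwise it follows from \eqref{eq:gamma} for $N$, the bound $\gamma(N_J)\leq2^{|J|}|N_J|$, and induction applied to $N^{I\setminus J}$. Now $\gamma(H_R)\leq\gamma(N_R)\gamma(H_RN/N)$, and every part moved by an element of $H_R$ lies in $R$. Summing over the commuting pairs of $\bar H$, and taking supports in the set of parts, we get
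\[ \Phi(H)\leq\frac1{|\bar H|}\sum_{\bar g\bar h=\bar h\bar g}(2\delta)^{|\supp\bar g\,\cup\,\supp\bar h|}\leq\frac12+2\sum_{\bar g}(2\delta)^{|\supp\bar g|}. \]
The last sum runs over representatives of the non-trivial classes of $\bar H$. At most $21^u$ of them move exactly $u\geq2$ parts. Indeed, if $A_m\leq\bar H$ there are at most $2p(u)$. Otherwise, if there are any, Theorem \ref{thm:known}(c) gives $\sqrt m\leq u$ and $k(\bar H)\leq p(m)\leq\exp(3\sqrt m)\leq21^u$. Thus $\Phi(H)\leq\frac12+2\sum_{u\geq2}(42\delta)^u<1$.
\end{proof}

\subsection{Automorphisms of a block}
The order of the outer automorphism group of a component is not bounded in terms of the defect group. We therefore need to know which automorphisms are inner on the block.

\begin{thm}[{\cite[Corollary 12.6]{Dade}, \cite[Theorem 3.13]{Mur}}]\label{thm:dade}
Let $L\unlhd X$, let $b$ be a block of $L$ with maximal Brauer pair $(P,f)$, and let $C$ be the stabiliser of $f$ in $C_X(P)$. Then there is a homomorphism
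\[ C\longrightarrow\Hom\big(N_L(P,f)/PC_L(P),\Bbbk^\times\big) \]
whose kernel acts on $\Bbbk Lb$ by inner automorphisms.
\end{thm}

\begin{definition}
Let $b$ be a block of $L$ with defect group $P$. We let $\cA(b)$ be the image of the stabiliser $\Aut(L)_b$ in the outer automorphism group of the algebra $\Bbbk Lb$. We let $\pi(b)$ be the largest order of an $\ell'$-automorphism of $P$ which is the restriction of an automorphism of $L$.
\end{definition}

\begin{lem}\label{lem:out}
If $L$ is quasi-simple, then $s(\Out(L))\leq5$ and $|\cA(b)|_{\ell'}\leq\pi(b)^{10}$.
\end{lem}

\begin{proof}
By the classification, $\Out(L)$ has a subnormal series with at most five cyclic factors (see \cite[Theorem 2.5.12]{GLS} for the groups of Lie type). The same then holds for its section $\cA(b)$. Apply Theorem \ref{thm:dade} to $X=L\rtimes\Aut(L)_b$. Since $X=LN_X(P,f)$, the image of $C$ in $\cA(b)$ is a normal subgroup, and the quotient by it is an image of $N_X(P,f)/C$. In both the subgroup and the quotient, $\ell'$-elements have order at most $\pi(b)$. So $\ell'$-elements of $\cA(b)$ have order at most $\pi(b)^2$, and the assertion follows.
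\end{proof}

\begin{lem}\label{lem:inner}
Let $N\unlhd X$ with $X/N$ solvable, and let $b$ be a block of $N$ such that $X$ acts on $\Bbbk Nb$ by inner automorphisms. If $B$ is a block of $X$ covering $b$, then $l(B)\leq l(b)\,\ell^{s(X/N)}$.
\end{lem}

\begin{proof}
Put $A=\Bbbk Nb$ and $\tilde A=\Bbbk Xb$. The local algebra $Z(A)$ is central in $\tilde A$; let $J$ be its radical. By assumption $\tilde A=\bigoplus_{x\in X/N}Av_x$ with units $v_x$ centralising $A$. Then $v_xv_y\in Z(A)^\times v_{xy}$, so
\[ \tilde A/J\tilde A\cong(A/JA)\otimes_\Bbbk\Bbbk_\alpha[X/N] \]
for a $2$-cocycle $\alpha$. Lift a block idempotent of $\Bbbk_\alpha[X/N]$ to an idempotent $i\in\tilde A$. Then $i\tilde A(1-i)=J\,i\tilde A(1-i)$, so this space is zero, and so is $(1-i)\tilde Ai$. Hence $i$ is central. It follows that $l(B)\leq l(b)l(b')$ for some block $b'$ of $\Bbbk_\alpha[X/N]$. Now $b'$ is a block of a central extension of $X/N$ by an $\ell'$-group, and the Malle--Robinson conjecture holds for solvable groups \cite[Theorem 2]{MR}.
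\end{proof}

\subsection{Fusion systems}
We refer to \cite[Part IV]{AKO} for Brauer pairs and the fusion system $\cF$ of a block. Let $O_\ell(\cF)$ be the largest subgroup normal in $\cF$. A subgroup is normal in $\cF$ if and only if it has a central series of strongly closed subgroups \cite[Proposition I.4.6]{AKO}, and then all its characteristic subgroups are strongly closed.

\begin{definition}
A block of $X$ with fusion system $\cF$ is \textbf{tight} if $O_\ell(\cF)=O_\ell(X)$.
\end{definition}

Part (a) of the following lemma can also be deduced from work of Kessar and Stancu \cite{KS}.

\begin{lem}\label{lem:fusion}
Let $N\unlhd X$ and let $B$ be a block of $X$ with fusion system $\cF$ on $D$. Then some block $b$ of $N$ covered by $B$ has a fusion system $\cF_0$ on $P=D\cap N$ with the following properties.
\begin{enumerate}
\item $O_\ell(\cF_0)\leq O_\ell(\cF)$. In particular, if $B$ is tight, then so is $b$.
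\item If $X/N$ is abelian, then $O_\ell(\cF)\cap N\leq O_\ell(\cF_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(R,e_R)$, for $R\leq D$, be the Brauer pairs defining $\cF$. Choose a block $f_P$ of $C_N(P)$ covered by $e_P$. Then $(P,f_P)$ is a Brauer pair of a block $b$ covered by $B$. It is maximal because the defect groups of $b$ have order $|P|$. Let $(R,f_R)$, for $R\leq P$, be its subpairs and let $\cF_0$ be the resulting fusion system. If $R\unlhd S\leq P$, then $\Br_S(e_Rf_R)e_Sf_S=e_Sf_S$. By downward induction $e_R$ covers $f_R$ for all $R\leq P$. We abbreviate $e_{\langle u\rangle}$ and $f_{\langle u\rangle}$ to $e_u$ and $f_u$.

(a) It suffices to show that a characteristic subgroup $U$ of $O_\ell(\cF_0)$ is strongly closed in $\cF$. Let $u\in U$ and $(u,e_u)^g=(v,e_v)$ with $g\in X$ and $v\in D$. Then $v\in P$, and $e_v$ covers both $f_u^g$ and $f_v$. After changing $g$ by an element of $C_X(v)$ we have $f_u^g=f_v$. Then $g$ stabilises $b$, so $g=xy$ with $x\in N_X(P,f_P)$ and $y\in N$. As $x$ normalises $\cF_0$, we have $u^x\in U$. Since $v$ is $\cF_0$-conjugate to $u^x$, it lies in $U$.

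(b) Let $U$ be characteristic in $O_\ell(\cF)$. It suffices to show that $U\cap N$ is strongly closed in $\cF_0$. Let $u\in U\cap N$ and $(u,f_u)^g=(v,f_v)$ with $g\in N$ and $v\in P$. The blocks $e_u^g$ and $e_v$ both cover $f_v$. As $X/N$ is abelian, $e_u^g$ is the twist $\lambda e_v$ of $e_v$ by some $\lambda\in\Hom(X/N,\Bbbk^\times)$. Twisting commutes with conjugation and with Brauer homomorphisms. Hence $\lambda B=B$, and $(D,\lambda e_D)$ is a maximal $B$-Brauer pair which also defines $\cF$. Choose $x\in X$ with $(D,\lambda e_D)^x=(D,e_D)$. Then $x$ normalises $\cF$, hence $U$, and $(u,e_u)^{gx}=(v^x,e_{v^x})$. So $v^x\in U$ and $v\in U$.
\end{proof}

\section{Automorphisms of $\ell$-groups}

\subsection{The symplectic representation}
We study the isometries of the commutator map through an algebra with involution. This technique was applied to groups of prime power order by Wilson \cite{Wil}, who showed that such isometry groups are unipotent-by-classical. The point here is that fields of self-adjoint elements produce abelian subgroups, and so the rank bounds the classical part.

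\ThmD*

\begin{proof}
Let $C$ be a critical subgroup of $Q$ \cite[Theorem 5.3.11]{Gor}. Thus $C$ is characteristic, $C/Z(C)$ is elementary abelian, and no non-trivial $\ell'$-automorphism of $Q$ centralises $C$. Let $R$ consist of the $x\in C$ with $x^\ell=1$ if $\ell$ is odd, and with $x^4=1$ if $\ell=2$. This is a subgroup, because $[C,C]$ is central in $C$ and elementary abelian. By \cite[Satz IV.5.12]{Hup}, no non-trivial $\ell'$-automorphism of $Q$ centralises $R$.

Put $T=\Omega_1(Z(R))$ and $V=R/T$. Both are vector spaces over $\F_\ell$, and commutation defines an alternating bilinear map $[\ ,\ ]\colon V\times V\to T$. Let $a=\dim T$ and $K=C_{\Aut(Q)}(T)$. Then $1\leq a\leq r$, the group $K$ preserves $[\ ,\ ]$, and $C_K(V)$ is an $\ell$-group.

Let $\Lambda$ be the image of $\F_\ell K$ in $\End(V\oplus V^*)$. Inversion in $K$ induces an anti-automorphism $*$ of $\Lambda$ with $[xv,w]=[v,x^*w]$ for $x\in\Lambda$ and $v,w\in V$. Call $x$ self-adjoint if $x^*=x$. Such an element acts on $V^*$ by the transpose of its action on $V$, so it is zero if it annihilates $V$.

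The semisimple algebra $\bar\Lambda=\Lambda/J(\Lambda)$ is the product of its minimal $*$-stable ideals. Each of them is either a product of two matrix algebras interchanged by $*$, or a matrix algebra on which $*$ is the adjoint map of a non-degenerate hermitian, alternating or symmetric form. Its unitary group $\{x\mid xx^*=1\}$ is accordingly $\GL_d(q)$, $\GU_d(q)$, $\Symp_{2d}(q)$, or the isometry group of a non-alternating symmetric form on $\F_q^d$, where $q=\ell^f$. In each case the unitary group embeds in $\Symp_{2d}(q)\leq\Symp_{2df}(\ell)$. In each case the ideal also contains a subalgebra $\F_q^d$ of self-adjoint elements. It consists of diagonal matrices with respect to dual bases, an orthogonal basis, or a symplectic basis, as appropriate.

Let $n$ be the sum of the numbers $df$ over these ideals. The kernel $K_0$ of $K\to\bar\Lambda^\times$ is an $\ell$-group, and $K/K_0$ embeds in $\Symp_{2n}(\ell)$. Moreover $\bar\Lambda$ contains fields $\bar F_1,\dots,\bar F_t$ of self-adjoint elements, with pairwise orthogonal identities, whose dimensions over $\F_\ell$ add up to $n$.

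We lift them to fields $F_j\subseteq\Lambda$ with the same properties. Suppose $F_1,\dots,F_{j-1}$ have been found, with identities $e_1,\dots,e_{j-1}$, and put $e=1-e_1-\dots-e_{j-1}$. Let $x\in e\Lambda e$ lift a generator of $\bar F_j^\times$. The span of the positive powers of $xx^*$ is a commutative ring of self-adjoint elements. Every element of a finite field is a sum of two squares, so this ring maps onto $\bar F_j$, and the kernel is nilpotent. The image of the ring under a sufficiently high power of $y\mapsto y^\ell$ is the required field $F_j$.

Choose $0\neq v_j\in e_jV$ and put $U=\bigoplus_jF_jv_j$, a subspace of dimension $n$. If $i\neq j$, then $[e_iV,e_jV]=[V,e_ie_jV]=0$. For $x,y\in F_j$ write $xy=z_1^2+z_2^2$ in $F_j$. Then
\[ [xv_j,yv_j]=[v_j,xyv_j]=[z_1v_j,z_1v_j]+[z_2v_j,z_2v_j]=0. \]
So the preimage of $U$ in $R$ is abelian, whence $n\leq r$. For odd $\ell$ this preimage is elementary abelian of rank $a+n$.
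\end{proof}

\subsection{Linear and symplectic groups}
In this subsection $\ell\geq5$. We call a finite group $N$ \textbf{standard} if it is the central product of $Z(N)$ and quasi-simple groups of Lie type in characteristic $\ell$. The next lemma is a variant of the modular analogues of Jordan's theorem (see \cite{Col}), with the index replaced by a class number.

\begin{lem}\label{lem:jordan}
A finite completely reducible subgroup $X$ of $\GL_d(\Bbbk)$ has a standard normal subgroup $N$ with $k^*(X/N)\leq c^d$.
\end{lem}

\begin{proof}
First let $X$ be irreducible and primitive. Normal subgroups then act homogeneously, and abelian normal subgroups are scalar. So $F^*(X)$ is the central product of $Z(X)$ and groups $R_1,\dots,R_t$, each of which is a component or a non-abelian group $O_p(X)$ of symplectic type. If $W_i$ is the irreducible constituent for $R_i$ and $d_i=\dim W_i\geq2$, then $\sum d_i\leq\prod d_i\leq d$.

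Let $N$ be the product of $Z(X)$ and the components of Lie type in characteristic $\ell$. Let $X_0$ be the intersection of the normalisers of the $R_i$, so that $k^*(X/X_0)\leq2^d$. Since $C_X(F^*(X))=Z(X)$, the group $X_0/N$ embeds in a product $\prod A_i$. Here $A_i$ is the stabiliser of $W_i$ in $\Out(R_i)$ if $R_i\leq N$, and in $\Aut(R_i)$ otherwise. We check that $k^*(A_i)\leq c^{d_i}$.

If $R_i$ is a $p$-group, then $R_i/Z(R_i)$ is elementary abelian of order $d_i^2$, so $|A_i|\leq d_i^{\,c\log d_i}$. The same bound holds for sporadic groups, and for groups of Lie type in characteristic other than $\ell$ by the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL}. If $R_i$ covers $A_m$ with $m\geq9$, then $d_i\geq m-2$ by \cite[Proposition 5.3.7]{KL}, and Theorem \ref{thm:known}(a) applies. Finally let $R_i$ be of Lie type over $\F_{\ell^f}$, of absolute rank $\rho<d_i$. By Steinberg's theorem $W_i$ is a tensor product of Frobenius twists of restricted modules, indexed by $\mathbb Z/f$, and at most $\log_2d_i$ factors are non-trivial. The group $A_i$ permutes their positions by translations, with a kernel of order at most $6(\rho+1)$. So $|A_i|\leq6d_i\log_2d_i$. This proves the primitive case.

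In general, $\Bbbk^d$ is a direct sum of subspaces $U_j$ permuted by $X$, such that the stabiliser of $U_j$ induces an irreducible primitive group $Y_j$ on it. Let $N_j\unlhd Y_j$ be the subgroup just constructed. Let $N$ consist of the elements of $X$ which stabilise each $U_j$ and act on it as an element of $N_j$. Then $N\unlhd X$ and $k^*(X/N)\leq2^d\prod k^*(Y_j/N_j)\leq c^d$. The image of $N$ in $N_j/Z(Y_j)$ is normal, so it is a product of some of the simple factors. Therefore $N$, modulo the central subgroup acting by scalars on every $U_j$, is a subdirect product of non-abelian simple groups of Lie type in characteristic $\ell$. It is then a direct product of such groups, and $N$ is standard.
\end{proof}

\begin{prop}\label{prop:linear}
Let $\ell$ be large and $n\geq1$. Then
\[ l^*(\GL_n(\ell))\leq\ell^n-1\qquad\text{and}\qquad l^*(\Symp_{2n}(\ell))\leq(\ell+1)^n. \]
\end{prop}

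\begin{proof}
Let $X$ be a subgroup of one of these groups and let $V$ be the natural module. Suppose that $U\neq V$ is an irreducible submodule. Then $X$ maps, with kernel an $\ell$-group, to $\GL(U)\times\GL(V/U)$ in the linear case, and to $\Symp(U)\times\Symp(U^\perp)$ or $\GL(U)\times\Symp(U^\perp/U)$ in the symplectic case. By induction on $n$ we may therefore assume that $X$ is irreducible.

Apply Lemma \ref{lem:jordan} to $\bar V=V\otimes\Bbbk$ to obtain $N$. For a component $L$ of $N$ let $\rho_L$ be its absolute rank and $\F_{\ell^{f_L}}$ its field of definition, so that $l(L)\leq\ell^{f_L\rho_L}$. Put
\[ \nu(N)=|Z(N)|\prod_L\ell^{f_L\rho_L}. \]
By \eqref{eq:cliff} we have $l(X)\leq c^n\nu(N)$. Write $V=V_1\oplus\dots\oplus V_m$, where the $V_i$ are the homogeneous components for $N$, except that in the symplectic case mutually dual components are taken together. In that case the sum is orthogonal. The group $X$ permutes the $V_i$ transitively. Put $n_1=n/m$ and let $N_1$ be the image of $N$ in $\GL(V_1)$. As $\ell$ is large, we are done unless
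\begin{equation}\label{eq:big}
2^m\ell^{5n/6}<\nu(N)\leq\nu(N_1)^m.
\end{equation}

\emph{Step 1: identification of $N$.}
Let $W$ be an irreducible $N_1$-submodule of $\bar V_1$, of dimension $d$ and multiplicity $e$. It is faithful. Let $q=\ell^f>1$ be minimal such that the Frobenius twist $W^{(q)}$ is isomorphic to $W$ in the linear case, and to $W$ or $W^*$ in the symplectic case. We say that we are in case (S) if $V$ is symplectic and $W\cong W^*$, and in case (A) otherwise. Counting constituents gives
\[ \text{(A)}\quad\ell^{n_1}=q^{ed},\quad|Z(N_1)|\leq q+1;\qquad\quad\text{(S)}\quad\ell^{n_1}=q^{ed/2},\quad|Z(N_1)|\leq2. \]
As a module for the components of $N_1$, write $W$ as a tensor product of $\tau\geq0$ twists of non-trivial restricted modules. Let $d_1,\dots,d_\tau$ be their dimensions, let $\rho_1,\dots,\rho_\tau$ be the ranks of the corresponding components, and put $\rho=\sum\rho_j$. The positions in $\mathbb Z/f_L$ of the factors belonging to $L$ form a non-empty set stable under translation by $f$. So there are at least $f_L/\gcd(f_L,f)$ of them. Hence $\nu(N_1)\leq|Z(N_1)|q^\rho$, and $f_L$ divides $f$ if $\tau=1$. We now use the list of modules of small dimension in \cite[\S5.4]{KL}.

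In case (A), \eqref{eq:big} gives $1+\rho>5ed/6$. Since $\rho_j\leq d_j-1$, we have $1+\rho\leq d$, so $e=1$. If $\tau\geq2$, then $1+\rho\leq1+d/2\leq3d/4$. If $\tau=1$ and $W$ is not a twist of the natural module of a group of type $A_{d-1}$ or of its dual, then $d\geq\max\{3,2\rho\}$, and again $1+\rho\leq3d/4$. So either $d=1$, or $N_1$ has a single component, of type $A_{d-1}$, acting naturally on $W$.

In case (S), \eqref{eq:big} gives $2\rho>5ed/6$. Every tensor factor is self-dual, so $2\rho_j\leq d_j$ and $2\rho\leq d$. Hence $e=1$, and the symplectic form is non-degenerate on $W$. If $\tau\geq2$, then $d\geq6$, as a product of two $2$-dimensional factors is orthogonal; thus $2\rho\leq2+d/2\leq5d/6$. So $\tau=1$. The only self-dual restricted modules with $1<d<12\rho/5$ are the natural modules of the symplectic and orthogonal groups. Therefore $N_1$ has a single component, of type $C_{d/2}$, acting naturally on $W$.

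Suppose $d>1$. Exactly one component of $N$ acts non-trivially on each $V_i$, so the number of components divides $m$. If it is smaller than $m$, or if $f_L<f$, then $\nu(N)\leq(2q)^mq^{(d-1)m/2}$ in case (A) and $\nu(N)\leq2^mq^{dm/4}$ in case (S). Both bounds are at most $2^m\ell^{3n/4}$, contrary to \eqref{eq:big}. So there are $m$ components and $f_L=f$.

As $e=1$, the space $\bar V$ is the direct sum of all its irreducible $N$-submodules. Let $I$ be the set of these, and let $\Gamma$ be the subgroup of $\GL(V)$ or $\Symp(V)$ stabilising each of them. Then $\Gamma=\Gamma_1\times\dots\times\Gamma_m$. In case (A), $\Gamma_i$ is $\GL_d(q)$ or $\GU_d(q)$ according as $W^{(q)}\cong W$ or not. In case (S) it is $\Symp_d(q)$. We have shown that $N$ contains $[\Gamma,\Gamma]$, the product of the corresponding groups $\SL_d(q)$, $\SU_d(q)$ or $\Symp_d(q)$.

\emph{Step 2: counting.}
The group $X$ normalises $\Gamma$. Put $X_0=X\cap\Gamma$, so that $H=X/X_0\leq\Sym(I)$. Let $\kappa=l(\Gamma_1)$, which is $q^{d-1}(q-1)$, $q^{d-1}(q+1)$ or $q^{d/2}$. In particular $\ell^{n_1}/2\leq\kappa\leq2\ell^{n_1}$. We have $\kappa^m\leq\ell^n-1$ in the linear case and $\kappa^m\leq(\ell+1)^n$ always, so it suffices to show $l(X)\leq\kappa^m$.

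The centraliser in $\Gamma$ of a semisimple element maps onto $\Gamma/[\Gamma,\Gamma]$. Hence the semisimple classes of $X_0$ are classes of $\Gamma$. By Brauer's permutation lemma, $|\IBr(X_0)^g|$ is at most the number of $g$-stable semisimple classes of $\Gamma$, for every $g\in X$.

Suppose that $g$ stabilises $V_1$. If it stabilises $W$, then it fixes all members of $I$ in $\bar V_1$. Otherwise it maps $W$ to the submodule isomorphic to $W^{(\ell^j)}$ or its dual, for some $0\leq j<f$. A semisimple class of $\Gamma_1$ is determined by its multiset of eigenvalues on $W$, which is stable under $\zeta\mapsto\zeta^{\pm q}$. If the class is $g$-stable, the multiset is also stable under $\zeta\mapsto\zeta^{\pm\ell^j}$. The signs depend only on $\Gamma_1$ and $g$. If $j>0$, the multiset thus comes from $\GL_d(q_0)$ or $\GU_d(q_0)$ in case (A), and from $\Symp_d(q_0)$ in case (S), where $q_0=\ell^{\gcd(j,f)}\leq q^{1/2}$. If $j=0$, we are in case (A) and it is the multiset of roots of a self-reciprocal polynomial over $\F_q$. In all cases $g$ fixes at most $2\ell^{n_1/2}$ semisimple classes of $\Gamma_1$.

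A cycle of $g$ of length $u\geq2$ on the $V_i$ contributes a factor of at most $\kappa\leq(2\ell^{n_1/2})^u$. Suppose that $g$ moves members of $I$ in exactly $v$ of the $\bar V_i$. Then $|\supp g|\leq2n_1v$ and, $\ell$ being large,
\[ |\IBr(X_0)^g|\leq\kappa^{m-v}(2\ell^{n_1/2})^v\leq\kappa^m(4\ell^{-n_1/2})^v\leq\kappa^m\varepsilon^{|\supp g|}. \]
Proposition \ref{prop:perm} now yields $l(X)\leq k(\IBr(X_0),H)\leq\kappa^m$.
\end{proof}

We return to arbitrary $\ell$.

\begin{cor}\label{cor:aut}
Let $Q$ be a finite $\ell$-group of rank $r$. Then $l^*(\Aut(Q))\leq\ell^{30r}$. If $\ell$ is large, then $l^*(\Aut(Q))\leq\beta(r)$.
\end{cor}

\begin{proof}
We may assume $r\geq1$. If $X\leq\GL_m(\ell)$, then $X/O_\ell(X)$ is isomorphic to a completely reducible subgroup of $\GL_m(\ell)$. So the first bound follows from Theorems \ref{thm:D} and \ref{thm:known}(b). For large $\ell$, Proposition \ref{prop:linear} gives the bound $(\ell^a-1)(\ell+1)^n\leq\beta(a+n)\leq\beta(r)$.
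\end{proof}

\section{Quasi-simple groups}
\noindent
For a block $b$ of a quasi-simple group $L$ we put
\[ \mu(b)=2\,l(b)\,|\cA(b)|_{\ell'}\,\ell^{s(\Out(L))}. \]
This is the factor that a component will contribute in Section 5. The present section is devoted to the proof of the following estimate.

\begin{prop}\label{prop:qs}
Let $b$ be a block of a quasi-simple group $L$ with non-central defect group $P$, and let $r=r(P)$.
\begin{enumerate}
\item We have $\mu(b)\leq\ell^{cr}$.
\item Suppose that $\ell$ is large, $b$ is tight and $L/Z(L)$ is not of the form $\PSL_3(\ell^f)$. Then $\mu(b)\leq(\ell-1)^{r-r(Z(L))}$.
\end{enumerate}
\end{prop}

By Corollary \ref{cor:aut} we have $\pi(b)\leq\ell^{30r}$. In view of Lemma \ref{lem:out}, for (a) it suffices to show that $l(b)\leq\ell^{cr}$. In (b) the group $P$ is not normal in the fusion system, so it is non-abelian. In both parts we may discard finitely many groups $L$. We may thus assume that $L$ is $A_n$ or $2.A_n$ with $n\geq9$, or that the universal covering group of $L$ is $\bG^F$, for a simple, simply connected algebraic group $\bG$ with Steinberg endomorphism $F$.

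Let $k(m,w)$ be the number of $m$-tuples of partitions of total size $w$. We have
\begin{equation}\label{eq:multi}
k(m,w)\leq(2m)^w\qquad\text{and}\qquad k(m,w)\leq2^w4^m.
\end{equation}
For the first bound, count compositions of $w$ with parts in $m$ colours. For the second, evaluate the generating function $\prod_{j\geq1}(1-x^j)^{-m}$ at $x=1/2$. The counts of simple modules in the next two subsections are those used in \cite[Propositions 5.2 and 6.1]{MR}.

\subsection{Alternating groups}
Let $w$ be the weight of $b$. The formulas recalled in the proof of \cite[Proposition 5.2]{MR} give $l(b)\leq4k(\ell,w)$. If $\ell$ is odd, then $P$ is isomorphic to a Sylow subgroup of $S_{\ell w}$, so $r=w$. If $\ell=2$, then $P$ maps onto a Sylow subgroup of $A_{2w}$. Lifts of disjoint double transpositions commute, so $r\geq\max\{1,\lfloor w/2\rfloor\}\geq w/3$. Now (a) follows from \eqref{eq:multi}. In (b) we have $r=w\geq\ell$, so $l(b)\leq4\cdot8^r$ and $\mu(b)\leq16\cdot8^r\leq(\ell-1)^r$.

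\subsection{Defining characteristic}
Here $P$ is a Sylow subgroup and $Z(L)$ is an $\ell'$-group. Comparing the number of restricted weights with the $\ell$-ranks in \cite[Table 3.3.1]{GLS} gives $l(b)\leq\ell^{2r}$, and hence (a).

In (b), let $L$ have absolute rank $\rho$ over $\F_{\ell^f}$, so that $l(b)\leq\ell^{f\rho}$. If $L$ had $BN$-rank one, then $P$ would be a trivial intersection subgroup and hence normal in the fusion system. So the types $A_1$, $^2\!A_2$ and $A_2$ do not occur. For all other types the same table gives $r\geq5f\rho/4$. As $|\Out(L)|\leq12f\rho$, we obtain
\[ \mu(b)\leq2\,l(b)\,|\Out(L)|\leq24r\,\ell^{4r/5}\leq(\ell-1)^r. \]

\subsection{Non-defining characteristic, small rank}
For the rest of this section $G=\bG^F$ is defined in a characteristic other than $\ell$. Let $\hat b$ be the block of $G$ dominating $b$, with defect group $\hat P$. Then $l(\hat b)=l(b)$ and $\pi(b)\leq\pi(\hat b)$. The fusion system of $b$ is a central quotient of that of $\hat b$, so $\hat b$ is tight if $b$ is.

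Choose a regular embedding $\bG\leq\tilde\bG$ with $\dim Z(\tilde\bG)\leq2$, taking $\tilde\bG=\GL_n$ in type $A$. Let $\tilde b$ be a block of $\tilde G=\tilde\bG^F$ covering $\hat b$, with defect group $\tilde P$. Then $r(\hat P)\leq r(\tilde P)\leq r+4$. By a theorem of Brou\'e and Michel \cite[Theorem 9.12]{CE04} there is a semisimple $\ell'$-element $s\in\tilde\bG^{*F}$ such that $\Irr(\tilde b)$ is contained in the union $\cE_\ell(\tilde G,s)$ of the series $\cE(\tilde G,st)$. Here $t$ runs over the $\ell$-elements of $\bC^F$, and $\bC=C_{\tilde\bG^*}(s)$ is connected.

Suppose that $\bG$ has rank at most $8$. For large $\ell$ the Sylow $\ell$-subgroups of $G$ are abelian, so (b) is vacuous. For (a) we show that $l(\tilde b)\leq c$, by a variant of the argument in \cite{GH}. This suffices, as $l(b)\leq9\,l(\tilde b)$.

Given $t$, let $\bK^*$ be the smallest Levi subgroup containing $C_{\tilde\bG^*}(st)$, with dual $\bK$. Up to sign, $R_\bK^{\tilde\bG}$ maps $\cE(\bK^F,st)$ bijectively onto $\cE(\tilde G,st)$, and it commutes with restriction to $\ell$-regular elements. Multiplying $t$ by an element of $Z(\bK^*)^F_\ell$ multiplies $\cE(\bK^F,st)$ by a linear character of $\ell$-power order, so does not change these restrictions. Since $st$ is isolated in $\bK^*$, we have $t^{60}\in Z(\bK^*)$. Up to conjugacy, $t$ lies in one of boundedly many $F$-stable maximal tori of $\bC$. For each torus there are boundedly many possibilities for $\bK^*$, and then for the coset $tZ(\bK^*)^F_\ell$. Each series has bounded size. Hence the restrictions of the characters of $\tilde b$ to $\ell$-regular elements span a space of bounded dimension, as required.

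\subsection{Classical groups: proof of (a)}
From now on $\bG$ is classical of rank greater than $8$, defined over $\F_q$. Let $\bM^*$ be the smallest Levi subgroup containing $\bC$, let $\bM\leq\tilde\bG$ be its dual, and put $M=\bM^F$. By \cite[Theorem 7.7]{BDR}, $\tilde b$ is Morita equivalent to a block $b_M$ in $\cE_\ell(M,s)$, and the two blocks have a common defect group $\tilde P$ and the same fusion system on it. Both $\bM$ and $\bM^*$ have connected centre.

Suppose first that $\ell=2$. Then $s$ has odd order, so $\bC=\bM^*$. Up to a linear character, $b_M$ is the principal block, this being the only unipotent block \cite[Theorem 21.14]{CE04}. By \cite[Proposition 2.4]{Geck}, $l(b_M)$ is the number of unipotent classes of $M$. Let $\rho$ be the semisimple $\F_q$-rank of $\bM$. The usual parametrisation by partitions and signs shows that there are at most $c^\rho$ such classes. As $M$ contains $(\F_q^\times)^\rho$ and $q$ is odd, $\rho\leq r(\tilde P)$. So $l(\tilde b)\leq c^r$.

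Now let $\ell$ be odd, and let $e$ be the order of $q$ modulo $\ell$. We use the following results.
\begin{itemize}
\item The set $\Irr(b_M)\cap\cE(M,s)$ is a basic set for $b_M$ \cite{GH}.
\item There is an $e$-cuspidal pair $(\bK,\lambda)$ of $\bM$ with $\lambda\in\cE(\bK^F,s)$ such that every member of this set arises from $\lambda$ by repeatedly taking constituents of Lusztig inductions between $e$-split Levi subgroups. Moreover $Z(\bK)^F_\ell$ lies in a defect group of $b_M$ \cite[Theorem 4.1 and Lemma 4.13]{CE99}.
\item The Jordan correspondent $\lambda_s$ of $\lambda$ is an $e$-cuspidal unipotent character of $\bK_s^F$, where $\bK_s=\bK^*\cap\bC$, and $Z^\circ(\bK_s)_{\Phi_e}=Z^\circ(\bK^*)_{\Phi_e}$ \cite[Theorem 4.2]{CE99}.
\item In groups of classical type with connected centre, Jordan decomposition commutes with Lusztig induction up to sign \cite[Theorems 4.7.2 and 4.7.5]{GM}.
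\end{itemize}
Together with the theory of unipotent $e$-Harish-Chandra series \cite[Section 3]{BMM}, they show that Jordan decomposition maps the basic set into the series of $\bC^F$ above $(\bK_s,\lambda_s)$. That series is in bijection with the irreducible characters of the relative Weyl group $\prod W_i$. Here $i$ runs over the $F$-simple factors of $[\bC,\bC]$, and $W_i$ is a reflection group $G(m_i,1,w_i)$ or $G(m_i,2,w_i)$ with $m_i$ dividing $\ell-1$.

The $i$-th factor contributes $\Phi_e^{w_i}$ to the order polynomial of $Z^\circ(\bK_s)$, unless it is of type $A$ with $m_i=1$. In that case $w_i\geq2$ and it contributes $\Phi_e^{w_i-1}$. The group of rational points of a torus with order polynomial $\Phi_e^a$ has $\ell$-rank $a$. Consequently
\begin{equation}\label{eq:weights}
l(\tilde b)\leq\prod_{w_i>0}2k(\ell,w_i)\qquad\text{and}\qquad\sum_iw_i\leq2r(\tilde P).
\end{equation}
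By \eqref{eq:multi}, $l(\tilde b)\leq\ell^{cr}$. Since $\pi(\hat b)\leq\ell^{30r(\hat P)}$, part (a) follows for all $\ell$ from the next lemma.

\begin{lem}\label{lem:descent}
We have $l(b)\leq l(\tilde b)\cdot\max\{4,\ r(\tilde P)\,\pi(\hat b)^{10}\}$.
\end{lem}

\begin{proof}
Let $\Delta$ be the image of the stabiliser $\tilde G_{\hat b}$ in $\cA(\hat b)$. Every member of $\IBr(\hat b)$ lies below a member of $\IBr(\tilde b)$, and those below a given one form a $\Delta$-orbit. Outside type $A$ we have $|\Delta|\leq4$. In type $A$, by Lemma \ref{lem:out}, it remains to show $|\Delta|_\ell\leq r(\tilde P)$. We may assume that $\ell$ divides the order of the cyclic group $\tilde G/G$.

Now $M$ is a direct product of general linear or unitary groups, of degrees $n_1,n_2,\dots$ say, and $b_M$ is unipotent up to a linear character. Each factor has a centre of order divisible by $\ell$, and hence only one unipotent block. So $\tilde P$ is a Sylow subgroup of $M$, and $n_1\leq r(\tilde P)$. The centre of the first factor maps onto the subgroup of $n_1$-th powers in $\tilde G/G$. Therefore $|\tilde G:GZ(\tilde P)|_\ell\leq n_1$.

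As $\Br_{\tilde P}(\tilde b)\neq0$, we may conjugate $\tilde P$ so that it stabilises $\hat b$ and $\Br_{\tilde P}(\hat b)\neq0$. Then $\hat P=\tilde P\cap G$ is a defect group of $\hat b$, and $\tilde P$ fixes one of the blocks of $C_G(\hat P)$ whose sum is $\Br_{\hat P}(\hat b)$. The $\ell$-group $Z(\tilde P)$ lies in the kernel of the corresponding homomorphism of Theorem \ref{thm:dade}. So $\Delta$ is a quotient of $\tilde G_{\hat b}/GZ(\tilde P)$, and $|\Delta|_\ell\leq n_1$.
\end{proof}

\subsection{Classical groups: proof of (b)}
Let $\ell$ be large and let $b$ be tight. We first bound $\pi(\hat b)$. The subgroup $A$ in the proof is the one studied by Cabanes \cite{Cab}.

\begin{lem}\label{lem:pi}
We have $r\geq\ell-2$ and $\pi(\hat b)\leq2^{r+2}\ell$.
\end{lem}

\begin{proof}
Let $Y$ be the natural module of $G$, and let $\Gamma$ be the corresponding general linear group or full isometry group. The map $G\to\Gamma$ has kernel of order at most $2$, and its cokernel is cyclic or a $2$-group. We identify $\hat P$ with its image. Like every defect group, $\hat P$ is a Sylow subgroup of the centraliser of an element $y\in G$. So it is the intersection of the image of $G$ with a Sylow $\ell$-subgroup $R$ of $C_\Gamma(y)$. Modulo a normal unipotent subgroup and up to $2$-groups, $C_\Gamma(y)$ is a direct product of general linear, unitary, symplectic and orthogonal groups (see \cite{Wall,LSe}). Hence $R$ is a direct product of wreath products of cyclic $\ell$-groups with Sylow subgroups of symmetric groups \cite{Weir}.

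Let $\tilde A$ be the product of the base groups and put $A=\tilde A\cap\hat P$. An element $x\in\hat P\setminus A$ permutes a basis of $\Omega_1(\tilde A)$ with a cycle of length at least $\ell$. So the subgroup $[\tilde A,x]$ of $A$ has rank at least $\ell-1$, and $[A,x,x]\neq1$. Such $x$ exist, since $\hat P$ is non-abelian. As $Z(G)_\ell$ is cyclic, $\ell-1\leq r(A)\leq r+1$. Furthermore no such $x$ lies in an abelian normal subgroup of $\hat P$. Thus $A$ is characteristic in $\hat P$ and $C_{\hat P}(A)=A$. It follows that $A$ is a defect group of a block of $C_G(A)$ \cite[Theorem IV.3.19]{AKO}, so $A$ contains $Z(C_G(A))_\ell$.

Consider the non-trivial characters of $A$ that occur in $Y\otimes\overline{\F}_q$. Let $\Xi_1,\dots,\Xi_u$ be the distinct cyclic subgroups of $\Irr(A)$ which they generate. The sum $Y_j$ of the eigenspaces for the generators of $\Xi_j$ is defined over the ground field, and it is non-degenerate if there is a form. The map which acts on $Y_j$ as a given element of $A$, and trivially on the other eigenspaces, lies in $Z(C_\Gamma(A))$. So $r(Z(C_\Gamma(A)))\geq u$, whence $r(Z(C_G(A)))\geq u-1$ and $u\leq r+2$.

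Let $\sigma$ be an $\ell'$-automorphism of $\hat P$ induced by an automorphism of $G$. The latter sends $Y$ to a Frobenius twist of $Y$ or of its dual, so $\sigma$ permutes the $\Xi_j$. Some power $\sigma^i$ with $1\leq i\leq2^u$ stabilises all of them, and then $\sigma^{i(\ell-1)}$ centralises them. The $\Xi_j$ generate $\Irr(A)$, so $\sigma^{i(\ell-1)}$ centralises $A$. As $A$ is normal and self-centralising in $\hat P$, we get $\sigma^{i(\ell-1)}=1$.
\end{proof}

We return to \eqref{eq:weights}. The group $\bM^*$ has at most one simple factor not of type $A$, and $s$ is isolated in $\bM^*$. Hence, with at most four exceptions, the $F$-simple factors of $[\bC,\bC]$ are factors of type $A$ of $[\bM^*,\bM^*]$. Such a factor corresponds to a special linear or unitary group $M_i\unlhd M$ contained in $G$, and $b_M$ covers a unipotent block of $M_i$ of weight $w_i$.

Suppose that $0<w_i<\ell$ for such a factor. Then the defect group $\tilde P\cap M_i$ of this unipotent block is abelian and not central in $M_i$. It is strongly closed in the fusion system of $b_M$, because $M_i\unlhd M$. So it is normal in the fusion system of $\tilde b$. By Lemma \ref{lem:fusion}(b), a conjugate of $\hat b$ is not tight, a contradiction.

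Thus all but at most four of the non-zero $w_i$ are at least $\ell$. By \eqref{eq:multi} we have $2k(\ell,w)\leq16^w$ for $w\geq\ell$, and $2k(\ell,w)\leq16^w4^\ell$ for all $w\geq1$. Since $\ell\leq r+2$, \eqref{eq:weights} yields
\[ l(\tilde b)\leq16^{2(r+4)}\,4^{4\ell}\leq c^r. \]
Lemma \ref{lem:pi} also gives $\pi(b)\leq\pi(\hat b)\leq c^r$. By Lemmas \ref{lem:out} and \ref{lem:descent} we conclude that $\mu(b)\leq c^r\leq(\ell-1)^{r-1}$. As $r(Z(L))\leq1$, this completes the proof of Proposition \ref{prop:qs}.

\section{On the number of simple modules}
\noindent
We now turn to arbitrary finite groups. Recall that a \textbf{weight} of $G$ is a pair $(R,\chi)$, where $R$ is an $\ell$-subgroup and $\chi\in\Irr(N_G(R)/R)$ has defect zero. It belongs to $B$ if the block of $N_G(R)$ containing $\chi$ induces to $B$.

\begin{thm}[{\cite[Theorem 1.1]{AWC}}]\label{thm:awc}
For every block $B$ of a finite group $G$, the number of $G$-conjugacy classes of weights belonging to $B$ equals $l(B)$.
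\end{thm}

Fix an $\ell$-group $D$ and a value of $l(B)$. Among all blocks $B$ of finite groups $G$ with this value and with defect groups isomorphic to $D$, choose one for which $|G:Z|$ is minimal, where $Z=O_{\ell'}(Z(G))$. It suffices to prove our upper bounds for this block. Parts (a) and (b) of the following lemma are the standard reductions.

\begin{lem}\label{lem:reduction}\leavevmode
\begin{enumerate}
\item For every $N\unlhd G$, the block $B$ covers a unique block $b_N$ of $N$, and $D\cap N$ is a defect group of $b_N$.
\item We have $O_{\ell'}(G)=Z$, and $D\cap L$ is non-central in $L$ for every component $L$ of $G$.
\item The block $B$ is tight.
\end{enumerate}
Only part {\rm(c)} depends on Theorem \ref{thm:awc}.
\end{lem}

\begin{proof}
Part (a) follows from the Fong--Reynolds theorem and minimality.

(b) Let $N$ be the product of $O_{\ell'}(G)$ and the components $L$ with $D\cap L\leq Z(L)$. Then $b_N$ has a central defect group, so it is nilpotent. By the theorem of K\"ulshammer and Puig \cite{KP} (see \cite[Proposition 2.2]{EKKS}), $B$ is Morita equivalent to a block with defect group $D$ of a central $\ell'$-extension of a group of order $|G:N|\,|D\cap N|$. Minimality forces $N=Z\times(D\cap N)$.

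(c) Let $\cF$ be the fusion system of $B$, defined by the Brauer pairs $(R,e_R)$, and put $U=O_\ell(\cF)$ and $G'=N_G(U,e_U)$. Then $B'=e_U$ is a block of $G'$ with defect group $D$ and fusion system $\cF$ \cite[Theorem IV.3.19]{AKO}. The number of classes of weights of $B$ is the sum, over the $\cF$-classes of centric radical subgroups $R$, of the number of defect zero characters of $N_G(R,e_R)/R$ lying over $e_R$ \cite[Section IV.5]{AKO}. Every such $R$ contains $U$ \cite[Proposition I.4.5]{AKO}, and so $N_G(R,e_R)\leq G'$. Thus $B$ and $B'$ have the same number of classes of weights, and $l(B)=l(B')$ by Theorem \ref{thm:awc}. By minimality $G'=G$, that is, $U=O_\ell(G)$.
\end{proof}

Put $Q=O_\ell(G)$ and write the product of the components of $G$ as $E_1E_2$, in one of two ways. For Theorem \ref{thm:A} we take $E_1=1$. For Theorem \ref{thm:B}, where $\ell$ is large, $E_1$ is the product of all components whose simple quotient has the form $\PSL_3(q_j)$ with $q_j=\ell^{f_j}$; we index these components by $j$. In both cases $E_2$ is the product of the remaining components $L_1,\dots,L_t$. Let $b_i$ be the block of $L_i$ covered by $b_{E_2}$. It has defect group $P_i=D\cap L_i$.

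\begin{prop}\label{prop:product}
We have
\[ l(B)\leq l^*(\Aut(Q))\cdot\prod_j(q_j^2-1)\cdot\prod_{i=1}^t\mu(b_i). \]
\end{prop}

\begin{proof}
Let $G_1$ consist of the elements of $C_G(Q)$ which normalise each $L_i$ and act on each $\Bbbk L_ib_i$ as an inner automorphism. This is a normal subgroup of $G$. The quotient $G/G_1$ has a normal series whose factors embed in $\Aut(Q)$, in $S_t$ and in the solvable group $\prod\cA(b_i)$. By \eqref{eq:cliff},
\begin{equation}\label{eq:top}
l(B)\leq l(b_{G_1})\cdot l^*(\Aut(Q))\cdot2^t\prod_i|\cA(b_i)|_{\ell'}.
\end{equation}

Put $M=C_{G_1}(E_1)$. By Lemma \ref{lem:reduction}(b) we have $F^*(G)=ZQE_1E_2$, so $C_M(E_2)=Z\times Z(Q)$, and this group is central in $M$. Let $N=C_M(E_2)E_2$. Then $M/N$ embeds in $\prod\Out(L_i)$. The algebra $\Bbbk Nb_N$ is a quotient of $\Bbbk C_M(E_2)\otimes\bigotimes_i\Bbbk L_ib_i$, so $M$ acts on it by inner automorphisms. Also $l(b_N)\leq\prod l(b_i)$, because $C_M(E_2)$ acts by the same character on all simple modules of $b_N$. Lemma \ref{lem:inner} gives
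\begin{equation}\label{eq:bottom}
l(b_M)\leq\prod_il(b_i)\,\ell^{s(\Out(L_i))}.
\end{equation}

By \eqref{eq:top} and \eqref{eq:bottom} it remains to show that $l(b_{G_1})\leq\kappa$, where $\kappa=l(b_M)\prod(q_j^2-1)$. This is trivial if $E_1=1$, so let $\ell$ be large. By Steinberg's theorem the simple modules of $\SL_3(q_j)$ are labelled by the maps $I_j\to\{0,\dots,\ell-1\}$, where $I_j=\mathbb Z/2\times\mathbb Z/f_j$. Graph and field automorphisms act on the labels through translations of $I_j$, and diagonal automorphisms act trivially. Put $\delta_j=\gcd(3,q_j-1)$. Apart from the Steinberg module, exactly $(q_j^2-1)/\delta_j$ simple modules have a given central character. This bounds the size of the set $\Omega_j$ of simple modules in the block of the $j$-th component, which has positive defect.

The group $G_1$ acts on $\prod\Omega_j$ through permutations of $I=\bigsqcup I_j$. Let $G_0$ be the kernel of the action on $I$. Then $G_0\unlhd G$ and $|G_0:ME_1|\leq\prod\delta_j$. Each member of $\Omega=\IBr(b_{G_0})$ lies over a unique element of $\prod\Omega_j$, and at most $l(b_M)\prod\delta_j$ members lie over the same element.

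Let $g\in G_1$. Its support in $I$ is a union $\bigcup_{j\in J}I_j$. If $g$ translates $I_j$ non-trivially, it fixes at most $q_j$ elements of $\Omega_j$. A cycle of $g$ of length $u\geq2$ on the components contributes at most $q_j^2\leq q_j^u$ fixed tuples. Therefore
\[ |\Omega^g|\leq\kappa\prod_{j\in J}\frac{3q_j}{q_j^2-1}\leq\kappa\prod_{j\in J}\varepsilon^{2f_j}=\kappa\,\varepsilon^{|\supp g|}. \]
By Proposition \ref{prop:perm}, $l(b_{G_1})\leq k(\Omega,G_1/G_0)\leq\kappa$.
\end{proof}

\ThmA*

\begin{proof}
We use parts (a) and (b) of Lemma \ref{lem:reduction} and take $E_1=1$. The group $P_i$ is non-central and $r(Z(L_i))\leq2$. So $P_i$ has an abelian subgroup whose image in $L_i/Z(L_i)$ has rank at least $\max\{1,r(P_i)-2\}\geq r(P_i)/3$. The product of these subgroups is abelian and maps onto the direct product of their images. Hence $\sum r(P_i)\leq3r(D)$. Also $r(Q)\leq r(D)$. The assertion follows from Proposition \ref{prop:product}, Corollary \ref{cor:aut} and Proposition \ref{prop:qs}(a).
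\end{proof}

\ThmB*

\begin{proof}
By Lemma \ref{lem:reduction}(c) and two applications of Lemma \ref{lem:fusion}(a), the blocks $b_i$ are tight. Put $r_i=r(P_i)-r(Z(L_i))$. Proposition \ref{prop:qs}(b) gives $\mu(b_i)\leq(\ell-1)^{r_i}\leq\beta(r_i)$. The intersection of $D$ with the $j$-th component of $E_1$ is a Sylow subgroup of that component, and has rank $2f_j$.

Choose elementary abelian subgroups of maximal rank in $Q$ and in the intersection of $D$ with each component. They commute with each other. Their product meets $Q$ in a group of rank $r(Q)$, and its image modulo $Q$ has rank at least $\sum2f_j+\sum r_i$. So $r(Q)+\sum2f_j+\sum r_i\leq r$. By Proposition \ref{prop:product}, Corollary \ref{cor:aut} and \eqref{eq:beta},
\[ l(B)\leq\beta(r(Q))\prod_j\beta(2f_j)\prod_i\beta(r_i)\leq\beta(r). \]

For the last assertion let $\ell$ be odd and put $n=r-1$. Choose $\theta\in\F_{\ell^2}^\times$ with $\theta^\ell=-\theta$, and let $Q=\F_{\ell^2}^n\times\F_\ell$ with multiplication
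\[ (x,a)(y,b)=\Big(x+y,\ a+b+\theta\sum_{i=1}^n(x_iy_i^\ell-x_i^\ell y_i)\Big). \]
This group is extraspecial of exponent $\ell$ if $n\geq1$, and has rank $r$ in any case. The abelian group
\[ T=\{(t_1,\dots,t_n,u)\in(\F_{\ell^2}^\times)^n\times\F_\ell^\times\mid t_i^{\ell+1}=u\text{ for all }i\} \]
has order $(\ell-1)(\ell+1)^n$ and acts faithfully on $Q$ by coordinatewise multiplication. So $Q\rtimes T$ has a single block, with defect group $Q$ and with $|T|=\beta(r)$ simple modules.
\end{proof}

\CorC*

\begin{proof}
For $\ell\geq\ell_0$ apply Theorem \ref{thm:B}. For $\ell<\ell_0$, Theorem \ref{thm:A} gives $l(B)\leq(\ell_0^{\,c})^{r(D)}$.
\end{proof}

\begin{remark}\label{rem:small}
Some condition on $\ell$ is needed in Theorem \ref{thm:B}. For $\ell=2$ the principal block of $\SL_2(3)$ has rank $1$ and three simple modules. For $\ell=3$ and $\ell=5$, let the $\ell'$-subgroups $Q_8^n\leq\Symp_{2n}(3)$ and $\SL_2(3)^n\leq\Symp_{2n}(5)$ act on the extraspecial group of order $\ell^{1+2n}$ and exponent $\ell$. The semidirect products have a single block, of rank $n+1$, with $(\ell+2)^n$ simple modules. This exceeds $\beta(n+1)$ for $n\geq9$.
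\end{remark}

\end{document}
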